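\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,mathtools,amssymb}
\usepackage{hyperref}

\newtheorem{claim}{Claim}
\newtheorem{thm}{Theorem}
\newtheorem{rema}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\g{\gamma}
\def\l{\lambda}
\def\eps{\varepsilon}
\def\dd{\,\mathrm{d}}
\def\one{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A sharp P\'olya theorem for random flights\\ in arbitrary time-dependent media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study continuous-time conservative random walks in $\R^d$, $d\ge2$, whose turning rate $\l(t,x)$ is an arbitrary measurable function of time and position. The spherically symmetric walk (the random flight) is transient for all rates $\l(t,x)\le Ct^\g$ if and only if $\g<1-2/d$. In particular, no bounded rate makes it recurrent when $d\ge 3$. For $|\g|<1$ it eventually stays at distance at least $t^{\kappa-o(1)}$ from the origin, where $\kappa=\frac{d(1-\g)-2}{2(d-1)}$, and this exponent is optimal. In contrast, a rate with values in $\{0,1\}$ can make the orthogonal walk recurrent in any dimension.
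\end{abstract}

\noindent{\bf AMS subject classification}: 60G50, 60J25, 60K37, 82C70

\noindent{\bf Keywords}: Random flight, conservative random walk, linear Boltzmann equation, changing environment, transience, rate of escape

\section{Introduction}

A conservative random walk moves at unit speed and resamples its direction from time to time, at a rate which need not be constant. Engl\"ander and Volkov~\cite{EV} introduced it on $\Z^d$. Bhattacharya and Volkov~\cite{BV} studied an orthogonal and a spherically symmetric version in $\R^d$. They proved that for $d\ge2$ both are transient if the rate equals $t^{-\alpha}$, $0<\alpha<1$, or $(\ln t)^{-\beta}$, $\beta>2$. Behind these results lies a general question: does a walk which turns rarely enough have to escape, no matter when and where it is made to turn?

Walks with a constant turning rate go back to~\cite{Goldstein,Gillis,Kac}. The spherically symmetric walk is the process associated with the linear Boltzmann equation of radiative transfer, where the rate is the density of the scattering medium. Recurrence of a flight under gravity, in a medium with power-law density, was analysed in~\cite{BR}. For rates bounded above and below, solutions of linear Boltzmann equations in the whole space decay like those of the heat equation~\cite{BDMMS}. Time-independent rates which vanish in places were treated, in confined geometries and under geometric control conditions, in~\cite{BS,HL}. For walks among time-dependent conductances, even monotone changes can reverse recurrence and transience; see~\cite{ABGK,LP}.

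In the present paper the rate depends on both time and position, and {\em only an upper bound} is assumed. The turning times then depend on the directions, whereas the arguments of~\cite{BV} rest on their independence. A natural guide is Nash's estimate~\cite{Nash}, which bounds the heat kernel using only a lower bound on the conductivity. However, a medium with voids need not be diffusive on any scale: it may store the particle in a long free flight, or form a beam and try to send it back. For the orthogonal walk such a strategy succeeds. We show that for the spherically symmetric walk it cannot.

Let $\l:[0,\infty)\times\R^d\to[0,\infty)$ be a Borel function, bounded by a locally integrable function of $t$. The two models are defined as follows.
\\[4mm]
\noindent{\bf Model A (orthogonal model).} Let $v_0,v_1,\dots$ be i.i.d.\ and uniform on $\{\pm{\bf e}_1,\dots,\pm{\bf e}_d\}$. Put $\tau_0=0$, $Z(0)=0$, and $Z(t)=Z(\tau_j)+(t-\tau_j)v_j$ for $\tau_j\le t\le\tau_{j+1}$. Given $\tau_1,\dots,\tau_j$ and the directions, the probability that $\tau_{j+1}>\tau_j+s$ is
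$$
\exp\Big\{-\int_0^s\l\big(\tau_j+r,\,Z(\tau_j)+rv_j\big)\dd r\Big\}.
$$
The value $\tau_{j+1}=\infty$ is allowed. The part of the path between $\tau_j$ and $\tau_{j+1}$ is called {\em flight $j$}, and $v(t)$ denotes the direction at time $t$.
\\[4mm]
\noindent{\bf Model B (random flight).} The definition is the same, with the $v_j$ distributed according to the uniform probability measure $\sigma$ on the unit sphere of $\R^d$.

\begin{defn}
The walk is $\rho$-recurrent if the set of times when $Z(t)\in[-\rho,\rho]^d$ is unbounded. It is transient if $|Z(t)|\to\infty$.
\end{defn}

Our main result is Theorem~\ref{th:main}: in Model B, if $\l(t,x)\le Ct^\g$ for $t\ge1$, where $|\g|<1$, then a.s.
\begin{equation}\label{kappa}
|Z(t)|\ge t^{\kappa-o(1)},\qquad \kappa=\frac{d(1-\g)-2}{2(d-1)}.
\end{equation}
So the walk is transient for every bounded rate if $d\ge3$, and for every rate bounded by $Ct^{-\alpha}$, $\alpha>0$, if $d=2$. Theorem~\ref{th:sharp} shows that the exponent $\kappa$ and the threshold $\g<1-2/d$ are both optimal. Theorem~\ref{th:A} gives the recurrent example for Model A.

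The main tool is a trace inequality which holds uniformly over all media (Lemma~\ref{lem:trace}). Roughly speaking, it says that the region where the law of the walk is concentrated has small Newtonian capacity {\em in space-time} $\R^{1+d}$. We borrow three classical ideas: capacitary estimates for level sets~\cite{Mazya}, flows of small energy as a test for transience~\cite{Lyons}, and $L^2$ velocity averaging~\cite{GLPS}.

\section{Preliminaries}

Points of space-time are written $z=(t,x)$, and $\hat v=(1,v)$ for a unit vector $v$. The turning points are $z_j=(\tau_j,Z(\tau_j))$, defined when $\tau_j<\infty$. A {\em line} is a set $\{(t,y+tv):t\in\R\}$ with $|v|=1$, and lines are measured by $\mathrm dy\,\sigma(\mathrm dv)$. For a function $\varphi(z,v)$ we write $\av\varphi=\int\varphi\,\sigma(\mathrm dv)$, and $\dot\varphi=\partial_t\varphi+v\cdot\nabla_x\varphi$ for its derivative along lines. The total mass of a measure $\mu$ is $|\mu|$.

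In this section and in all the lemmas we consider Model B with $d\ge2$ and
\begin{equation}\label{standing}
0\le\l\le1,\qquad \l(t,x)=0\ \text{ for }t\notin[0,N],
\end{equation}
where $N$ is large. The number $\eps>0$ is arbitrarily small. We write $a\lesssim b$ for $a\le Cb$. Constants, and the meaning of ``large'', may depend on $d$ and on fixed exponents such as $\eps$, but never on the medium. Four geometric facts about lines are proved in the Appendix.

Put $\nu(\mathrm dz)=\l(z)\dd z$ and $p_s(z,v)=\exp\{-\int_0^s\l(z+r\hat v)\dd r\}$. If flights are started with intensity $\varphi\,\nu\otimes\sigma$, then the flights in progress have density
$$
\mathcal S\varphi(z,v)=\int_0^\infty(\l\varphi)(z-s\hat v,v)\,p_s(z-s\hat v,v)\dd s .
$$
The function $F=\mathcal S\varphi$ solves $\dot F=\l(\varphi-F)$ and vanishes for $t\le0$. Note that $\mathcal S1\le1$. On finite flights, from $z$ to $z+s\hat v$, we define the measure
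$$
J(\mathrm dz,\mathrm dv,\mathrm ds)=p_s(z,v)\,\l(z+s\hat v)\,\nu(\mathrm dz)\,\sigma(\mathrm dv)\dd s .
$$
From $\l\le1$ and $\mathcal S1\le 1$ we get two properties.
\begin{itemize}
\item[(J1)] $J\le\nu\otimes\sigma\otimes\mathrm ds$, whether a flight is parametrized by its start or by its end.
\item[(J2)] The flights which are in progress at a given time and lie on a given set of lines have $J$-mass at most the measure of this set of lines.
\end{itemize}

The law of the first two flights is singular, so we treat them separately. The event $G=\{\tau_1\ge1/N,\ 1-v_0\cdot v_1\ge1/N\}$ satisfies $\P(G^c)\lesssim N^{-1/2}$. We have $z_2=s\hat v_0+s'\hat v_1$, where, given the directions, $(s,s')$ has density at most $\l(z_2)$. By Claim~\ref{cl:jac}, $\P(G,\,z_2\in\cdot)=q_2\nu$ for a Borel function $0\le q_2\le CN^d$ vanishing outside $\{|x|\le t\}$. Put
$$
q_{j+1}=\av{\mathcal Sq_j},\qquad q=\sum_{j\ge2}q_j,\qquad f=\mathcal Sq .
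$$
Then $q\nu=\sum_{j\ge2}\P(G,\,z_j\in\cdot)$, and $f(t,\cdot,\cdot)$ is the density of $(Z(t),v(t))$ on the event $G\cap\{\tau_2\le t\}$. Moreover $q=q_2+\av f$. As $\l\le1$, we have $\mathcal S(1+t)\le t$ for $t\ge0$, so by induction all partial sums of $q$ are at most $CN^d(1+t)$. Thus
\begin{equation}\label{qbound}
\av f\le q\lesssim N^{d+1}\quad\text{for }t\le N,\qquad q=0\quad\text{for }|x|>t .
\end{equation}

\begin{lemma}\label{lem:trunc}
For a level $k>0$ let $h=\min(q/k,1)$ and $u=\mathcal Sh$. Then $0\le u\le\min(f/k,1)$ and
$$
\int\av{(h-u)^2}\dd\nu\le1/k .
$$
The flights which start in $\{q>k\}$ and are in progress at a given time have $J$-mass at most $1/k$.
\end{lemma}
\begin{proof}
The bounds on $u$ hold because $\mathcal S$ is monotone. They give $\av u\le h$ and $\int\av{u(t,x,\cdot)}\dd x\le1/k$ for all $t$; the latter implies the last statement. Integrating $\dot u=\l(h-u)$ and $u\dot u=\l u(h-u)$ over $0\le t\le N$, we obtain
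$$
\int(h-\av u)\dd\nu\le 1/k,\qquad\int\av{u(h-u)}\dd\nu\ge0 .
$$
Hence $\int\av{(h-u)^2}\dd\nu\le\int h(h-\av u)\dd\nu\le1/k$.
\end{proof}

The next lemma expresses the fact that the walk crosses a light cone only once. Let
$$
H(k,\delta)=\big\{z:\ \sigma\{v:f(z,v)>k\}\ge\delta\big\},\qquad 0<\delta\le1 .
$$
Note that $q>k\delta$ on this set. We say that a set $S$ has {\em cone sections at most $V$} if
$$
\int_\R\int\one_S(z+s\hat v)\,|s|^{d-1}\,\sigma(\mathrm dv)\dd s\le V\qquad\text{for a.e. }z .
$$

\begin{lemma}\label{lem:cone}
Let $y\in\R^d$ and $\omega=(x-y)/|x-y|$. For every interval $I$ and either sign,
\begin{equation}\label{flux}
\int\av{f\,(1\pm v\cdot\omega)}\,\one\{t\pm|x-y|\in I\}\dd z\le \mathrm{length}(I).
\end{equation}
If $d\ge3$, then $H(k,\delta)$ has cone sections at most $C/(k\delta^2)$.
\end{lemma}
\begin{proof}
The function $t\pm|Z(t)-y|$ is non-decreasing, with derivative $1\pm v(t)\cdot\omega$. The integral of this derivative over the times when the function lies in $I$ is at most the length of $I$. Taking expectations gives~\eqref{flux}.

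For $d\ge3$ and small $c$ we have $\sigma\{1\pm v\cdot\omega\le c\delta\}\le\delta/2$. Hence $\av{f(1\pm v\cdot\omega)}\gtrsim k\delta^2$ on $H(k,\delta)$. Write~\eqref{flux} in polar coordinates around $y$ and shrink $I$ to a point $t_0$. This gives the bound at the vertex $(t_0,y)$ for a.e.\ $t_0$.
\end{proof}

\begin{lemma}\label{lem:dilute}
Let $j_*$ be the first $j\ge2$ with $\tau_j<\infty$ and $f(z_j,v_j)\le k$; if there is none, $j_*=\tau_{j_*}=\infty$. For every $t$, the density $f_*$ of $(Z(t),v(t))$ on $G\cap\{\tau_{j_*}\le t\}$ is at most $k$.
\end{lemma}
\begin{proof}
The flights $j>j_*$ are started with intensity $\av{f_*}\,\nu\otimes\sigma$, and flight $j_*$ with intensity $(q-\av{f_*})\one\{f\le k\}\,\nu\otimes\sigma$. Since $f_*\le f$, it follows that $\dot f_*=\l(\av{f_*}-f_*)$ a.e.\ on $\{f_*>k\}$. Therefore $\varphi=(f_*-k)_+$ satisfies $\dot\varphi\le\l(\av\varphi-\varphi)$ a.e. So $\int\av\varphi\dd x$ is non-increasing in $t$, and it vanishes at $t=0$.
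\end{proof}

Finally, consider measures $\mu=g\nu$, with $g\ge0$ bounded, supported in a set of diameter $O(N)$. Put
$$
w(\mu)=\int g^2\dd\nu,\qquad I(\mu)=\iint\frac{\mu(\mathrm dz)\mu(\mathrm dz')}{(1+|z-z'|)^{d-1}},\qquad W(\mu)=w(\mu)+I(\mu).
$$
The function $X\mu(z,v)=\int_\R(g\l)(z+s\hat v)\dd s$ depends only on the line through $z$ with direction $v$. We write $\|X\mu\|$ for its $L^2$ norm on the space of lines.

Call $\mu$ {\em $(A,p)$-regular} if $g\le A$ and $\mu(Q)\le A\ell^p$ for every dyadic cube $Q\subset\R^{1+d}$ of side $\ell\in[1,N]$. For $0<p\le d$, summation over dyadic shells then gives $\int|z-z'|^{-p}\mu(\mathrm dz')\lesssim A\ln N$. Using also Claim~\ref{cl:fourier}, we get
\begin{align}
W(\mu)&\lesssim A|\mu|\ln N&&\text{if $\mu$ is $(A,d-1)$-regular;}\label{regW}\\
\|X\mu\|^2&\lesssim A|\mu|\ln N&&\text{if $\mu$ is $(A,d)$-regular and $d\ge3$.}\label{regX}
\end{align}

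\section{Analysis of Model A}

\begin{thm}\label{th:A}
For every $d\ge2$ there is a deterministic rate $\l(t,x)\in\{0,1\}$ for which the walk of Model A is a.s.\ $\rho$-recurrent for all $\rho>0$.
\end{thm}
\begin{proof}
We build the medium in stages, with $\l=0$ wherever it is not declared to be $1$. Suppose that stage $n$ begins at time $T\ge1$. The {\em label} of the walk is the pair $(v,m)$, where $v=v(T)$, and $m\in n^{-1}\Z^d$ is determined by $Z(T)-Tv\in m+[0,1/n)^d$. All coordinates of $m$ lie in $[-2T-1,2T]$, so there are finitely many labels. We assign to them the times $S=C_dT,\,4C_dT,\,16C_dT,\dots$, with $C_d$ large. The stage ends at three times the last of these.

Fix a label $(v,m)$ with time $S$. Its {\em ideal path} starts from $m+Sv$ at time $S$ and moves at unit speed. First it goes in direction $-v$, until its coordinate along $v$ equals $S/2$. Then each of the other $d-1$ coordinates in turn is increased to $2T+3$ and decreased to $0$. Finally the path goes in direction $-v$ to the origin, which it reaches before time $3S$. Its $2d$ legs begin at times $S=t_0<t_1<\dots<t_{2d-1}$, at least $2$ apart. For $j\ge1$ we have $t_j=3S/2+O(T)$, and at time $t_j$ the path is at distance $S/2+O(T)$ from the origin. Set $\l=1$ on
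$$
\big\{S\le t\le S+1,\ x-tv\in m+[0,1/n)^d\big\}\ \cup\ \bigcup_{j=1}^{2d-1}[t_j,t_j+1]\times\{|x|\le S\}.
$$

A walk which has not turned since time $T$ meets the first of these sets only if its label is $(v,m)$. It never meets the others, since $|Z(t)|\ge t-2T$. Hence the walk goes straight until the time $S$ of its own label.

Generate the turns by a Poisson clock of rate $1$ whose rings are ignored where $\l=0$, and fix $\eta\in(0,1)$. Consider the event that, for every $j$, the clock rings exactly once in $[t_j,t_j+1]$, that this ring comes before $t_j+\eta$, and that the direction drawn is that of the ideal path. Given the past at time $T$, this event has probability $(\eta/(2de))^{2d}$. On it the walk stays within $O(\eta+1/n)$ of the ideal path. So it visits $[-\rho,\rho]^d$ during stage $n$, provided that $\eta=\eta(\rho)$ is small and $n$ is large. The conditional Borel--Cantelli lemma completes the proof.
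\end{proof}

\section{Analysis of Model B}

We begin with the trace inequality. Fix a level $k$, with $h,u$ as in Lemma~\ref{lem:trunc}, and a unit vector $\bf e$. Let $\Gamma_\pm=\{v:\pm v\cdot{\bf e}\ge9/10\}$ and $\Gamma=\Gamma_+\cup\Gamma_-$. For an axis-parallel cube $Q$ of side $\ell$, let $5Q$ be the concentric cube of side $5\ell$, and put
$$
D(Q)=\int_{5Q}\av{(h-u)^2}\dd\nu,\qquad M(Q)=\frac1\ell\int_{5Q}\av{u\one_\Gamma}\dd z .
$$

\begin{lemma}\label{lem:trace}
Let $1\le\ell\le2N$ and let $\mu=g\nu$ be carried by $Q$, with $g\ge0$ bounded. Then
$$
\int h\dd\mu\lesssim N^\eps\sqrt{W(\mu)D(Q)}+\sqrt{\min\{W(\mu),\|X\mu\|^2\}\,M(Q)} .
$$
\end{lemma}
\begin{proof}
The idea is to spread $\mu$ out by a bounded number of flights in rarefied copies $\l/b$ of the medium, while keeping track of the integral of $h$.

Write $D=D(Q)$, $M=M(Q)$, and let $t_Q$ be the last time of $Q$. By averaging, there is $t_*\in[t_Q,t_Q+\ell]$ such that the integral of $\av{u\one_\Gamma}$ over the section $5Q\cap\{t=t_*\}$ is at most $M$. Let $\Omega\subset5Q$ be the set of points with $t\le t_*$ which can be reached from $Q$ by moving forward in time at speed at most $1$.

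\medskip\noindent{\em Step 1: choice of directions.} In Steps 1 and 2, $\mu=g\nu$ is any measure carried by $\Omega$, with $g\ge0$ bounded. Let $K_\pm(z)=\av{\one_{\Gamma_\pm}X\mu}(z)$. For each $z$, let $\chi(z,\cdot)$ be the uniform probability density on $\Gamma_+$ if $K_+(z)\le K_-(z)$, and on $\Gamma_-$ otherwise. The function
$$
F(z,v)=\int_\R(g\l\chi)(z+s\hat v,v)\dd s
$$
is constant on lines, and $F\lesssim X\mu$. Put $\mathcal E(\mu)=\|F\|^2$. Then
$$
\mathcal E(\mu)=\int\av{F\chi}\dd\mu\lesssim\int\min(K_+,K_-)\dd\mu\le\Big(w(\mu)\int K_+K_-\dd z\Big)^{1/2}.
$$
By Claim~\ref{cl:bilinear}, for a constant $C_0\ge1$,
\begin{equation}\label{E}
\mathcal E(\mu)\le C_0\sqrt{w(\mu)W(\mu)},\qquad \mathcal E(\mu)\lesssim\|X\mu\|^2 .
\end{equation}

\noindent{\em Step 2: one flight.} Let $b\ge1$. Emit particles from $\mu$ with direction density $\chi$, and stop them at rate $\l/b$. The density $\phi$ of moving particles solves
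$$
\dot\phi=\l(g\chi-\phi/b),
$$
and for $t\le t_*$ it vanishes outside $\Omega\times\Gamma$. The particles stopped by time $t_*$ form the measure $\mu'=g'\nu$, where $g'=b^{-1}\av\phi\one\{t\le t_*\}$. On each line, $\phi\le F$ and $\int\l\phi\dd t\le bF$. Therefore
\begin{equation}\label{wnew}
\int\av{\phi^2}\dd\nu\le b\,\mathcal E(\mu),\qquad w(\mu')\le\mathcal E(\mu)/b .
\end{equation}
Two stopped particles are at least as far apart as their lines. As $\chi\lesssim1$, Claim~\ref{cl:lines} gives, after increasing $C_0$,
\begin{equation}\label{Inew}
I(\mu')\le C_0(\ln N)^2I(\mu).
\end{equation}
The derivative of $u\phi$ along lines equals $\l h(g\chi-\phi/b)+\l(h-u)(\phi+\phi/b-g\chi)$. Integrating it up to time $t_*$ yields
$$
\int_{t=t_*}\av{u\phi}\dd x=\int h\dd\mu-\int h\dd\mu'+\int_\Omega\av{(h-u)(\phi+\phi/b-g\chi)}\dd\nu .
$$
By the Cauchy--Schwarz inequality, $u^2\le u$ and~\eqref{wnew},
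\begin{equation}\label{step}
\int h\dd\mu-\int h\dd\mu'\lesssim\sqrt{\mathcal E(\mu)M}+\sqrt{\big(w(\mu)+b\,\mathcal E(\mu)\big)D}.
\end{equation}

\noindent{\em Step 3: iteration.} Let $\mu_0$ be the measure in the statement, and put
$$
K=N^{\eps/2},\qquad n=\lceil4/\eps\rceil+1,\qquad B=\big(C_0(\ln N)^2\big)^nW(\mu_0).
$$
Write $w_j=w(\mu_j)$ and $\mathcal E_j=\mathcal E(\mu_j)$. For $j<n$, obtain $\mu_{j+1}$ from $\mu_j$ by Step 2 with $b_j=2C_0^2K^2B/\mathcal E_j$. (If $\mathcal E_j=0$, then $\mu_j=0$ and we stop.) By~\eqref{Inew}, $I(\mu_j)\le B$ for all $j\le n$.

Suppose that $w_j\le B$, as is the case for $j=0$. Then $\mathcal E_j\le C_0\sqrt{2Bw_j}$ by~\eqref{E}, so that $b_j\ge1$. By~\eqref{wnew} and~\eqref{E},
$$
w_{j+1}\le\frac{\mathcal E_j^2}{2C_0^2K^2B}\le\frac{w_j}{K^2}\le B,\qquad\mathcal E_{j+1}\le C_0\sqrt{2Bw_{j+1}}\le\frac{\mathcal E_j}K .
$$
So these bounds hold for all $j<n$. In particular, $w_n\le\mathcal E_{n-1}\le\mathcal E_0/N^2\le\mathcal E_0/\ell$. Averaging $h^2\le2(h-u)^2+2u$ over $\Gamma$ gives $\int_{5Q}h^2\dd\nu\lesssim D+\ell M$, whence
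$$
\int h\dd\mu_n\lesssim\sqrt{w_n(D+\ell M)}\le\sqrt{BD}+\sqrt{\mathcal E_0M}.
$$
Adding the $n$ inequalities~\eqref{step}, we obtain $\int h\dd\mu_0\lesssim K\sqrt{BD}+\sqrt{\mathcal E_0M}$. It remains to bound $\mathcal E_0$ by~\eqref{E}.
\end{proof}

\begin{lemma}\label{lem:cap}
If $\mu$ is $(A,d-1)$-regular and carried by $\{q>k\}$, then $|\mu|\lesssim N^\eps A/k$.
\end{lemma}
\begin{proof}
By~\eqref{qbound}, $\mu$ is carried by a cube $Q$ of side $2N$. By Lemma~\ref{lem:trunc}, $D(Q)+M(Q)\lesssim1/k$. Since $h=1$ on $\{q>k\}$, Lemma~\ref{lem:trace} and~\eqref{regW} give $|\mu|^2\lesssim N^{2\eps}A|\mu|(\ln N)/k$.
\end{proof}

Lemma~\ref{lem:cap} suffices in the plane. For $d\ge3$ we also need to know that few long flights connect regions of high density.

\begin{lemma}\label{lem:long}
Let $d\ge3$, $1\le L\le N$ and $0<V_1\le V_2$. For $i=1,2$, let $S_i\subset\{q>1/V_i\}$ be a Borel set with cone sections at most $V_i$. Then the flights from $S_1$ to $S_2$ with duration in $[L,2L]$ have $J$-mass $\lesssim N^\eps V_1V_2/L^{d-1}$.
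\end{lemma}
\begin{proof}
It is enough to count those flights whose direction is within $1/10$ of a fixed unit vector $v_*$. Choose ${\bf e}\perp v_*$. Let $m$ be the $J$-mass of these flights. Call the start of a flight its endpoint $1$ and the end its endpoint $2$, and let $\mu_1,\mu_2$ be the corresponding marginals. Put
$$
K=N^{3\eps},\qquad A_i=\frac m{KV_i}.
$$
We may assume that $m\ge KV_1V_2/L^{d-1}$. Then (J1) and the bound on cone sections give $\mathrm d\mu_i/\mathrm d\nu\le V_{3-i}/L^{d-1}\le A_i$.

\medskip\noindent{\em Step 1: choice of a scale.} A dyadic cube $Q$ of side $\ell\in[1,N]$ is {\em $i$-heavy} if $\mu_i(Q)>A_i\ell^{d-1}$. Unit cubes are not heavy. By Lemma~\ref{lem:cap}, the flights whose start lies in no $1$-heavy cube have mass $\lesssim N^\eps A_1V_1=o(m)$. For any other flight, define its {\em scale} as the least $\ell$ such that, for $i=1$ or $i=2$, its endpoint $i$ lies in an $i$-heavy cube of side $\ell$.

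By the pigeonhole principle there are $\ell$, $i$, and a family $\mathcal F$ of flights with $J(\mathcal F)\gtrsim m/\ln N$, all of which have scale $\ell$ and have endpoint $i$ in an $i$-heavy cube of side $\ell$. Let $\mathcal B$ be the set of $i$-heavy cubes of side $\ell$. Then
\begin{equation}\label{count}
\mathrm{card}(\mathcal B)\le KV_i/\ell^{d-1}.
\end{equation}

Suppose first that $\ell\ge cL$, where $c>0$ is a small constant, and take $B\in\mathcal B$. The flights counted by $\mu_i(B)$ last at least $L$ and take place within a time interval of length $O(\ell)$. By the last statement of Lemma~\ref{lem:trunc},
$$
A_i\ell^{d-1}<\mu_i(B)\lesssim V_1\ell/L\lesssim V_1(\ell/L)^{d-1}.
$$
This gives $m\lesssim KV_1V_2/L^{d-1}$, as required. From now on $\ell<cL$.

\medskip\noindent{\em Step 2: the other endpoint.} Put $i'=3-i$ and $\theta=(\ell/L)^{d-1}$, and let $h,u,D,M$ refer to the level $1/V_{i'}$. For $B\in\mathcal B$ and a dyadic cube $Q$ of side $\ell$, consider the flights of $\mathcal F$ with endpoint $i$ in $B$ and endpoint $i'$ in $Q$. Let $\mu_{BQ}$ be the marginal of their endpoint $i'$. We record three facts.

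(a) {\em The measure $\sum_B\mu_{BQ}$ is $(CA_{i'},d-1)$-regular.} Indeed, by the definition of the scale it charges no $i'$-heavy cube of side less than $\ell$, and $Q$ is a union of $2^{d+1}$ cubes of side $\ell/2\ge 1$.

(b) {\em Each $\mu_{BQ}$ is $(C\theta,d)$-regular.} If $\mu_{BQ}\ne0$, then $B$ and $Q$ are at least $L/2$ apart in time. So the directions of the lines meeting both lie in a cap of measure $O(\theta)$. As both marginals of $J$ in the variables (endpoint, direction) are at most $\nu\otimes\sigma$, we get $\mathrm d\mu_{BQ}/\mathrm d\nu\lesssim\theta$. The lines meeting $B$ and a subcube of $Q$ of side $s$ have measure $O(\theta s^d)$, and (J2) applies at a time between $B$ and $Q$.

(c) {\em For each $B$, the sum of $M(Q)$ over all $Q$ with $\mu_{BQ}\neq0$ is $\lesssim V_{i'}$.} Let $(t_B,y)$ be the centre of $B$. The cubes $5Q$ in question have bounded overlap. They lie in the set $\{t\mp|x-y|=t_B+O(\ell)\}$, with the upper sign if $i=1$. If $c$ is small, then $\omega=(x-y)/|x-y|$ is within $1/5$ of $\pm v_*$ on these cubes, so $|v\cdot\omega|\le3/4$ for $v\in\Gamma$. Since $u\le V_{i'}f$, the assertion follows from~\eqref{flux}.

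\medskip\noindent{\em Step 3: summation.} Call the pair $(B,Q)$ {\em bad} if $|\mu_{BQ}|>K\theta M(Q)$. Let $\mu_Q$ be the sum of $\mu_{BQ}$ over all $B$ such that $(B,Q)$ is bad. By the triangle inequality, (b) and~\eqref{regX},
$$
\|X\mu_Q\|\sqrt{M(Q)}\lesssim\sum_{B:\,(B,Q)\text{ bad}}\sqrt{\theta|\mu_{BQ}|M(Q)\ln N}\le|\mu_Q|\sqrt{\frac{\ln N}K}.
$$
Apply Lemma~\ref{lem:trace} to $\mu_Q$, which is carried by $\{h=1\}$. We have just seen that the second term can be absorbed into the left-hand side. By (a) and~\eqref{regW}, we are left with $|\mu_Q|\lesssim N^{2\eps}A_{i'}D(Q)\ln N$. Since $\sum_QD(Q)\lesssim V_{i'}$ by Lemma~\ref{lem:trunc}, the bad pairs carry mass $\lesssim mN^{-\eps}\ln N=o(m/\ln N)$.

Hence the other pairs carry at least half of $J(\mathcal F)$. By~\eqref{count} and (c),
$$
\frac m{\ln N}\lesssim\frac{KV_i}{\ell^{d-1}}\cdot K\theta V_{i'}=\frac{K^2V_1V_2}{L^{d-1}}.
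$$
As $\eps$ is arbitrary, the lemma follows.
\end{proof}

The next lemma plays the role of Nash's estimate: density $k$ can be maintained only for a time of about $k^{-2/d}$.

\begin{lemma}\label{lem:time}
Let $d\ge3$, $k,\delta\in(0,1]$ and $k\delta\ge N^{-d}$. Let $\Sigma$ be the total duration of the finite flights $j\ge2$ with both endpoints in $H=H(k,\delta)$. Then
$$
\E[\Sigma\,\one_G]\lesssim N^\eps\delta^{-2}k^{-2/d}.
$$
\end{lemma}
\begin{proof}
Put $r=k^{-1/d}\in[1,N]$. We have
$$
\E[\Sigma\,\one_G]=\int s\,q(z)\one_H(z)\one_H(z+s\hat v)\dd J .
$$
By~\eqref{qbound}, $H\cap\{t\le N\}$ is covered by $O(\ln N)$ sets $U=\{k'<q\le2k'\}$ with $k'\ge k\delta$. So it suffices to prove, for each of them, that
\begin{equation}\label{slice}
\int s\,\one_U(z)\one_H(z+s\hat v)\dd J\lesssim\frac{N^\eps r^2}{\delta^2k'}.
\end{equation}

For the flights with $s\le r$, let $\mu$ be the $z$-marginal of $s\one\{s\le r\}\one_U(z)J$. Its density with respect to $\nu$ is at most $r$. For a cube $Q$ of side $\ell$, the flights counted by $\mu(Q)$ take place in a time interval of length $\ell+r$. If $\ell\le r$, then (J2) gives $\mu(Q)\lesssim r\ell^d\le r^2\ell^{d-1}$. If $\ell>r$, then Lemma~\ref{lem:trunc} gives
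$$
\mu(Q)\le2\ell/k'\le2\ell r^d/\delta\le2r^2\ell^{d-1}/\delta .
$$
Thus $\mu$ is $(Cr^2/\delta,d-1)$-regular, and $|\mu|\lesssim N^\eps r^2/(\delta k')$ by Lemma~\ref{lem:cap}.

Now consider the flights with $L\le s\le2L$, where $r\le L\le N$. By Lemma~\ref{lem:cone}, we may apply Lemma~\ref{lem:long} to
$$
S_1=U\cap H(k'/2,1/2),\quad V_1=C/k',\qquad S_2=H,\quad V_2=C/(k\delta^2).
$$
At a point of $U\setminus S_1$, the functions of level $k'$ satisfy $h=1$, and $u\le1/2$ for at least half of the directions. So $\nu(U\setminus S_1)\le8/k'$ by Lemma~\ref{lem:trunc}. By (J1), the flights from $U\setminus S_1$ to $H$ then have mass at most $8V_2/(k'L^{d-1})$. Altogether, these durations contribute $\lesssim N^\eps r^dL^{2-d}/(\delta^2k')$ to~\eqref{slice}. Summing over $L=r,2r,4r,\dots$ finishes the proof, as no finite flight lasts longer than $N$.
\end{proof}

\begin{thm}\label{th:hit}
Let $d\ge2$, $0<\eta<1/2$, and define $R$ by $R^{d-1}=N^{d/2-1-2\eta}$. There are $c>0$ and $N_0$, depending only on $d$ and $\eta$, such that for all $N\ge N_0$, all Borel rates $0\le\l\le1$ and all $y\in\R^d$, the walk of Model B satisfies
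$$
\P\big(|Z(t)-y|\le R\text{ for some }t\in[N/10,N]\big)\le N^{-c}.
$$
\end{thm}
\begin{proof}
We may assume~\eqref{standing}. Call an event {\em negligible} if its probability is $\lesssim N^{-c}$ for some $c>0$; for example, $G^c$ is negligible. Put
$$
\mathcal T=[N/10,N]\times\{|x-y|\le R\},\qquad\Delta=N^{1-\eta/d}\ge R .
$$
If $z=(t,x)$ is at distance at least $a$ from $\mathcal T$, then for $b\ge0$
\begin{equation}\label{aim}
\sigma\big\{v:\mathrm{dist}(z+s\hat v,\mathcal T)\le b\text{ for some }s\ge0\big\}\lesssim\big((b+R)/a\big)^{d-1}.
\end{equation}
Indeed, we may assume that $b+R\le a/10$. If the set is non-empty, then $\sqrt2s\ge a-b$, so $|x-y|\ge s-b-R\ge a/3$. Moreover, $v$ must point at the ball of radius $b+R$ around $y$.

By~\eqref{aim}, outside a negligible event flight $0$ keeps distance $\sqrt{\Delta N}$ from $\mathcal T$, and then flight $1$ keeps distance $3\Delta$ from $\mathcal T$. It remains to consider the flights $j\ge2$, on the event $G$.

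\medskip\noindent{\em The case $d\ge3$.} Take $k=N^{\eta-d/2}$, $\delta=N^{-\eta/(4d)}$, $H=H(k,\delta)$, and $j_*$ as in Lemma~\ref{lem:dilute}. After a visit to $\mathcal T$ the walk stays within $2R$ of $y$ for time $R$. So the probability of $G$ and a visit after time $\tau_{j_*}$ is at most
$$
\frac1R\int_0^{2N}\P\big(G,\ \tau_{j_*}\le t,\ |Z(t)-y|\le2R\big)\dd t\lesssim kR^{d-1}N=N^{-\eta}.
$$

At the first $j\ge2$ with $z_j\notin H$, the new direction satisfies $f(z_j,v_j)\le k$ with conditional probability at least $1-\delta$. Hence, outside a negligible event, all $z_j$ with $2\le j<j_*$ lie in $H$. By Lemma~\ref{lem:time} and Markov's inequality, $\P(G,\,\Sigma>\Delta)\lesssim N^{\eps-\eta/(2d)}$. So, outside a negligible event, all these $z_j$ satisfy $\tau_j-\tau_2\le\Delta$. They are then within $\sqrt2\Delta$ of $z_2$, and therefore at distance at least $\Delta$ from $\mathcal T$.

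The expected number of turns is at most $N$. By~\eqref{aim}, the probability that some flight starts at distance at least $\Delta$ from $\mathcal T$ and meets $\mathcal T$ is
$$
\lesssim N(R/\Delta)^{d-1}\le N^{1-d/2-\eta}.
$$
This settles the case $d\ge3$.

\medskip\noindent{\em The case $d=2$.} Now $R=N^{-2\eta}$. Let $U_a=[0,N]\times\{|x-y|\le a\}$. Counting only flights $j\ge2$ on the event $G$, let $n_2$ be the expected number of flights which meet $U_2$. Let $n_R$ be the expected number of those which meet $U_R$ and start outside $U_2$. We claim that
\begin{equation}\label{tube}
n_a\lesssim N^\eps a\qquad\text{for }a\in\{2,R\}.
\end{equation}
We have $n_a=\int qg\dd\nu$, where $g(z)\lesssim a$ is the probability that a flight from $z$ is counted. The lines which meet both $U_a$ and a cube of side $\ell\ge1$ have measure $O(a\ell)$. On one line, the flights started with intensity $\l\dd t$ which meet $U_a$ have mass at most $1+2a$: those in progress when the line enters $U_a$ contribute $\mathcal S1\le1$, and those starting inside contribute at most $2a$. Hence $g\nu$, restricted to $\{|x|\le t\}$, is $(Ca,1)$-regular.

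By Lemma~\ref{lem:cap}, each set $\{k<q\le2k\}$ contributes $\lesssim N^\eps a$ to $n_a$. By~\eqref{qbound}, $O(\ln N)$ such sets cover $\{q>1/N,\ t\le N\}$. The set $\{q\le1/N\}$ contributes $O(a)$, by regularity. This proves~\eqref{tube}.

Finally, a flight $j\ge2$ which starts in $U_2$ is preceded by a flight which meets $U_2$. The expected number of flights $j\ge1$ meeting $U_2$ on $G$ is at most $1+n_2$. Once such a flight has reached $U_2$, the time of the next turn has conditional density at most $1$. So the conditional probability that it ends in $U_2$ and the following flight meets $U_R$ is
$$
\lesssim\int_{-2}^2\min(1,R/|s|)\dd s\lesssim R\ln N .
$$
The probability of $G$ and a visit to $U_R$ after time $\tau_2$ is thus $\lesssim n_R+(1+n_2)R\ln N$. By~\eqref{tube}, this event is negligible.
\end{proof}

\begin{thm}\label{th:main}
Consider Model B with $d\ge2$. Suppose that $\l(t,x)\le Ct^\g$ for all $t\ge1$ and $x\in\R^d$, where $|\g|<1$. Let $\kappa$ be given by~\eqref{kappa}. Then for every $\kappa'<\kappa$
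$$
\lim_{t\to\infty}\frac{|Z(t)|}{t^{\kappa'}}=\infty\quad\text{a.s.}
$$
In particular, the walk is a.s.\ transient if $\g<1-2/d$.
\end{thm}
\begin{proof}
Fix $\beta\in(\kappa',\kappa)$ and note that $\beta<1$. Let $A_T$ be the event that $|Z(t)|\le T^\beta$ for some $t\in[T/2,T]$. By the Borel--Cantelli lemma along $T=2^n$, it suffices to show that $\P(A_T)$ is bounded by a negative power of $T$, for large $T$.

Since $(d-1)\kappa=d/2-1-\g d/2$, we can choose $\theta\in(0,1)$ such that
\begin{equation}\label{expo}
(d-1)\beta+(\g+\theta)d/2<d/2-1 .
\end{equation}
Put $T_0=T^{1-\theta}$ and $\Lambda=CT^{\g+\theta}$. Then $\l\le\Lambda$ for $T_0\le t\le T$, and we may set $\l=0$ after time $T$.

Let $t_1$ be the first turning time after $T_0$. For $T_0\le t\le t_1$ we have $|Z(t)|\ge t-2T_0$. So, for large $T$, a time $t$ as in the definition of $A_T$ satisfies $t>t_1$, and in fact
$$
t-t_1\ge\max\big(T/2-t_1,\ t_1-2T_0-T^\beta\big)\ge T/10 .
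$$
Given $t_1\le T$ and $Z(t_1)$, the process $\Lambda\big(Z(t_1+s/\Lambda)-Z(t_1)\big)$, $s\ge0$, is a walk of Model B with rate at most $1$. On $A_T$ it comes within $\Lambda T^\beta$ of the point $-\Lambda Z(t_1)$ at some time in $[N/10,N]$, where $N=\Lambda T$ grows as a positive power of $T$. By~\eqref{expo}, $(\Lambda T^\beta)^{d-1}\le N^{d/2-1-2\eta}$ for some small $\eta>0$ and all large $T$. Theorem~\ref{th:hit} gives $\P(A_T)\le N^{-c}$.
\end{proof}

\begin{rema}
As no regularity is required, Theorem~\ref{th:main} applies to every random medium which is independent of the randomness driving the walk and obeys the bound. It also applies to mean-field models, in which $\l(t,x)$ is determined by the law of the walk itself.
\end{rema}

The exponent $\kappa$ is attained by a medium which is homogeneous except for occasional cavities around the origin.

\begin{thm}\label{th:sharp}
Let $d\ge2$ and $|\g|<1$. There is a rate $\l(t,x)\le2t^\g$ for which the walk of Model B satisfies
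$$
\liminf_{t\to\infty}\frac{|Z(t)|}{t^\kappa}=0\quad\text{a.s.}
$$
For $\g=1-2/d$ this walk is a.s.\ $\rho$-recurrent for all $\rho>0$.
\end{thm}
\begin{proof}
Let $\l=0$ for $t<1$. For $T=1,2,4,\dots$ put $\Lambda=T^\g$ and $a=a(T)=AT^{(1-\g)/2}$, where $A$ is a large constant. Choose powers of two $T_1<T_2<\dots$ with $a(T_n)\ge4T_{n-1}$. For $T\le t<2T$ let $\l=\Lambda\one\{|x|>a\}$ if $T$ is one of the $T_n$, and $\l=\Lambda$ otherwise.

On an interval $[T,2T)$ of the second kind, $\E[v(s)\cdot v(t)]=e^{-\Lambda|t-s|}$ whatever the past. So the mean square displacement over it is at most $2T^{1-\g}$. By the inequalities of Minkowski and Chebyshev we can fix $A$ so that $|Z(T_n)|<a(T_n)$ with probability at least $1/2$, given the past at time $2T_{n-1}$.

Fix $b>0$, let $T=T_n$ be large, and put $R=bT^\kappa$. Note that $R=o(a)$ and $\Lambda a\to\infty$. By the conditional Borel--Cantelli lemma, it is enough to prove the following: from any state with $|Z(T)|<a$, the walk visits $\{|x|\le R\}$ before time $2T$ with probability at least $c(b)>0$. For this purpose we keep the medium unchanged after time $2T$.

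First we show that the walk leaves the cavity $\{|x|\le a\}$ many times. Let $Y(t)=Z(t)+v(t)/\Lambda$ and $\psi(y)=1-(a/|y|)^{2d}$. While $a<|Z(t)|<2a$, Taylor's formula shows that the drift of $\psi(Y(t))$ equals
$$
v\cdot\nabla\psi(Y)+\Lambda\int\Big[\psi\Big(Y+\frac{v'-v}\Lambda\Big)-\psi(Y)\Big]\sigma(\mathrm dv')
=\frac{d^{-1}\operatorname{tr}\nabla^2\psi+v\cdot\nabla^2\psi\,v}{2\Lambda}+O\Big(\frac1{\Lambda^2a^3}\Big).
$$
If $\psi'$ is the radial derivative, then $\operatorname{tr}\nabla^2\psi=-(d+2)\psi'/|y|$ and $v\cdot\nabla^2\psi\,v\le\psi'/|y|$. So the drift is at most $-c/(\Lambda a^2)$. Also, $|\psi(Y)|\lesssim1/(\Lambda a)$ when $|Z|=a$, and $\psi(Y)\ge1/2$ when $|Z|=2a$.

By optional stopping, an excursion from the cavity reaches $\{|x|=2a\}$ with probability $O(1/(\Lambda a))$, and the expected time until it does so or returns is $O(a)$. A crossing of the cavity takes time at most $2a$. Let $m=\lfloor c_1\Lambda a\rfloor$, with $c_1$ a small constant. Since $\Lambda a^2=A^2T$, the walk leaves the cavity $m$ times before time $3T/2$ with probability at least $1/2$.

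Call an exit {\em successful} if the walk turns within time $1/\Lambda$, the new direction points at $\{|x|\le R\}$, and there is no further turn before the walk re-enters the cavity. The way back has length at most $2/\Lambda$. So, given the past, each exit is successful with probability at least $p=c(R/a)^{d-1}$. By the definition of $\kappa$,
$$
mp\gtrsim\Lambda a^{2-d}R^{d-1}\gtrsim b^{d-1}.
$$
Let $P$ be the probability that one of the first $m$ exits occurs before time $3T/2$ and is successful. Decomposing according to the first success gives $P\ge mp(1/2-P)$. Hence $P\ge mp/(2+2mp)\ge c(b)$. Such an exit brings the walk to $\{|x|\le R\}$ before time $2T$.
\end{proof}

\begin{rema}
For $d=3$ and bounded rates, the worst-case escape exponent is therefore $1/4$, compared with $1/2$ for simple random walk. Our estimates lose factors $N^\eps$, so they do not detect logarithmic corrections at the threshold. In particular, we do not know whether the planar result of~\cite{BV} for the rate $(\ln t)^{-\beta}$ extends to all media with $\l(t,x)\le(\ln t)^{-\beta}$.
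\end{rema}

\section*{Appendix: properties of lines in space-time}

\begin{claim}\label{cl:jac}
Fix a unit vector $v'$. The map $(s,v,s')\mapsto s\hat v+s'\hat v'$, with $s,s'\in\R$, carries the measure $|s|^{d-1}(1-v\cdot v')\dd s\,\sigma(\mathrm dv)\dd s'$ to a measure with bounded density on $\R^{1+d}$.
\end{claim}
\begin{proof}
The Jacobian is a constant multiple of $|s|^{d-1}(1-v\cdot v')$. It remains to check that the map is injective where the Jacobian is non-zero. Let $[z,z']=tt'-x\cdot x'$ and $\zeta=s\hat v+s'\hat v'$. Then
$$
0=[\zeta-s'\hat v',\zeta-s'\hat v']=[\zeta,\zeta]-2s'[\zeta,\hat v'],\qquad[\zeta,\hat v']=s(1-v\cdot v')\ne0 .
$$
So $\zeta$ determines $s'$, and then $s$ and $v$.
\end{proof}

\begin{claim}\label{cl:bilinear}
The functions $K_\pm=\av{\one_{\Gamma_\pm}X\mu}$ satisfy $\int K_+K_-\dd z\lesssim W(\mu)$.
\end{claim}
\begin{proof}
Let $\varphi=g\l$ be the Lebesgue density of $\mu$. Then
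$$
\int K_+K_-\dd z=\iint\varphi(z)\varphi(z+\zeta)\dd z\,\pi(\mathrm d\zeta),
$$
where $\pi$ is the image of $\mathrm ds\,\sigma(\mathrm dv)\dd s'\sigma(\mathrm dv')$, restricted to $v\in\Gamma_+$ and $v'\in\Gamma_-$, under $\zeta=s\hat v+s'\hat v'$. Here $v\cdot v'\le0$.

On the part $|s|\ge|s'|$ we have $|s|\ge|\zeta|/3$. By Claim~\ref{cl:jac}, this part of $\pi$ has density $\lesssim|\zeta|^{1-d}$, and by symmetry so has the other part. The region $|\zeta|\le1$ contributes $\lesssim\int\varphi^2\dd z\le w(\mu)$, and the region $|\zeta|>1$ contributes $\lesssim I(\mu)$.
\end{proof}

\begin{claim}\label{cl:lines}
Let $\varrho$ be the distance between the lines through $z$ and $z'$ with independent uniform directions $v$ and $v'$. Then
$$
\E(1+\varrho)^{1-d}\lesssim\frac{\big(\ln(2+|z-z'|)\big)^2}{(1+|z-z'|)^{d-1}}.
$$
\end{claim}
\begin{proof}
We use twice the following elementary fact. If $\xi\ge0$ and $\P(\xi\le b)\lesssim(b/a)^{d-1}$ for all $b>0$, then $\E(1+\xi)^{1-d}\lesssim(1+a)^{1-d}\ln(2+a)$.

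Write $z-z'=(t,x)$ and $n=(v-v')/|v-v'|$, and let $\Pi$ be the orthogonal projection of $\R^d$ onto $n^\perp$. The linear map $(t,x)\mapsto\Pi(x-tv)$ has norm at most $\sqrt2$ and annihilates $\hat v$ and $\hat v'$. Hence $\sqrt2\varrho\ge|\Pi(x-tv)|$.

We have $v'=v-2(v\cdot n)n$. So, given $v$, the vector $n$ has density proportional to $(v\cdot n)^{d-2}$ on the hemisphere $v\cdot n>0$. This density is bounded, whence $\P(|\Pi(x-tv)|\le b\mid v)\lesssim(b/|x-tv|)^{d-1}$. Therefore
$$
\E\big[(1+\varrho)^{1-d}\mid v\big]\lesssim(1+|x-tv|)^{1-d}\ln(2+|z-z'|).
$$
Next, $\P(|x-tv|\le b)\lesssim(b/|z-z'|)^{d-1}$. Indeed, for $b\le|z-z'|/4$ this event is empty unless $|t|\gtrsim|z-z'|$, and it confines $v$ to a cap of radius $O(b/|t|)$. Averaging over $v$ gives the claim.
\end{proof}

The last statement is a dual form of the $L^2$ averaging lemma of~\cite{GLPS}.

\begin{claim}\label{cl:fourier}
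If $d\ge3$, then $\|X\mu\|^2\lesssim\iint|z-z'|^{-d}\mu(\mathrm dz)\mu(\mathrm dz')$.
\end{claim}
\begin{proof}
For fixed $v$, the function $y\mapsto X\mu((0,y),v)$ has Fourier transform $\widehat\mu(-\xi\cdot v,\xi)$. For $d\ge3$, the law of $\xi\cdot v$ under $\sigma$ has density $\lesssim1/|\xi|$ on $[-|\xi|,|\xi|]$. By Plancherel's theorem,
$$
\|X\mu\|^2\lesssim\iint_{|\tau|\le|\xi|}\frac{|\widehat\mu(\tau,\xi)|^2}{|\xi|}\dd\tau\dd\xi\lesssim\int_{\R^{1+d}}\frac{|\widehat\mu(\zeta)|^2}{|\zeta|}\dd\zeta .
$$
The Fourier transform of $|z|^{-d}$ on $\R^{1+d}$ is a constant multiple of $|\zeta|^{-1}$, which gives the claim.
\end{proof}

\end{document}
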